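\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tg}{\operatorname{tag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Topology of leaves for minimal laminations in higher dimensions}
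\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which open manifolds of dimension $n\geq3$ are the generic leaf of a minimal lamination. Unless the manifold has two ends, a necessary and sufficient condition is that every compact set can be moved into every neighbourhood of every end by a diffeomorphism. We give a separate criterion for two ends. We also determine which manifolds can share a minimal lamination with $\R^n$, and realize all of them in a single solenoid. In particular, one minimal solenoid contains every open $3$-manifold as a leaf.

\smallskip
\noindent\textbf{MSC2020:} Primary 57R30. Secondary 37B05.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lamination} of dimension $n$ is a compact metrizable space covered by products of an $n$-disc with a \emph{transversal}, in such a way that the discs fit together into smooth $n$-manifolds, the \emph{leaves}. It is \emph{minimal} if all leaves are dense, and it is a \emph{solenoid} if the transversals are totally disconnected. A manifold $G$ is \emph{the generic leaf} if the leaves diffeomorphic to $G$ form a residual set. The general theory can be found in \cite[Chapter 11]{CaCo}.

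Two questions organize the topological study of minimal laminations. Which manifolds can be the generic leaf? And which other leaves can accompany it?

For orientable surfaces both have been answered. Ghys \cite{Gh95} proved that a non-compact leaf which is typical for a harmonic measure is one of six surfaces: it has one, two or a Cantor set of ends, and either it has no genus or all its ends are accumulated by genus. Cantwell and Conlon \cite{CC} obtained the same list in the Baire category sense. Blanc \cite{Bl01} and Alvarez, Brum, Mart\'inez and Potrie \cite{ABMP} built minimal laminations containing all orientable open surfaces. Alvarez and Brum \cite{AB} settled the remaining generic types for laminations by hyperbolic surfaces, relying on \cite{Bl03} when there are two ends. For foliations of $3$-manifolds see Gusm\~ao and Meni\~no \cite{GM1,GM2}.

These results rest on the classification of open surfaces, which has no counterpart in higher dimensions. We show that the first question nevertheless has a simple answer. By an \emph{end neighbourhood} we mean a component of the complement of a compact set whose closure is not compact.

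\medskip
\noindent\textbf{Condition (D) --} An open manifold $G$ satisfies \emph{condition} (D) if, for every compact set $K\subseteq G$ and every end neighbourhood $V$, some diffeomorphism of $G$ maps $K$ into $V$.
\medskip

The orientable surfaces satisfying (D) are exactly the six above. Our main result is the following.

\begin{maintheorem}\label{t.A}
Let $G$ be an open manifold of dimension $n\geq3$ which does not have exactly two ends. The following are equivalent:
\begin{enumerate}
\item $G$ is the generic leaf of a minimal lamination;
\item $G$ is the generic leaf of a minimal solenoid;
\item $G$ satisfies condition \textup{(D)}.
\end{enumerate}
\end{maintheorem}

Two-ended generic leaves are described by symbolic dynamics, and are characterized in Proposition \ref{p.two}. Condition (D) involves no metric, no uniformity and no proper group action. It is therefore easy to check, and it yields generic leaves quite unlike the regular coverings of closed manifolds.

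\begin{corollary}\label{c.examples}
Each of the following is the generic leaf of a minimal solenoid:
\begin{itemize}
\item $M\times\R$, for every open manifold $M$ of dimension at least $2$;
\item the Whitehead manifold;
\item the universal exotic $\R^4$ of Freedman and Taylor \cite{FT}.
\end{itemize}
\end{corollary}

Thus the homotopy type of any manifold occurs as that of a generic leaf. Recall also that the Whitehead manifold does not cover any manifold non-trivially \cite{My}.

\medskip
\paragraph{\textbf{Non-generic leaves}} We answer the second question when the generic leaf is $\R^n$. Call an $n$-manifold \emph{planar} if each of its compact subsets has a neighbourhood which embeds smoothly in $\R^n$.

\begin{maintheorem}\label{t.B}
For every $n\geq2$ there is a minimal solenoid $\cL_n$ with generic leaf $\R^n$ such that, for an open $n$-manifold $L$, the following are equivalent:
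\begin{enumerate}
\item $L$ is diffeomorphic to a leaf of $\cL_n$;
\item some minimal lamination has leaves diffeomorphic to $L$ and to $\R^n$;
\item $L$ has a planar covering space.
\end{enumerate}
\end{maintheorem}

For $n=2$ this recovers the topological content of the results of \cite{Bl01,ABMP} quoted above. For $n=3$, geometrization implies that condition (3) always holds.

\begin{corollary}\label{c.three}
Every open $3$-manifold is diffeomorphic to a leaf of the minimal solenoid $\cL_3$. For each $n\geq4$, some open $n$-manifold is not a leaf of any minimal lamination.
\end{corollary}

\paragraph{\textbf{Leaves without holonomy}} The closest earlier result in higher dimensions is due to \'Alvarez L\'opez and Barral Lij\'o \cite{AL1,AL2}: a Riemannian manifold of bounded geometry which is \emph{repetitive} is isometric to a leaf of a minimal solenoid without holonomy. Repetitive means that every ball reappears, approximately, within bounded distance of every point. (See also Cass \cite{Cass} for a necessary geometric condition.) Their theorem takes such a metric as its input, and does not address the type of the generic leaf. Our main task is to produce repetitive geometry from a purely topological hypothesis. The same construction gives the following.

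\begin{maintheorem}\label{t.C}
A one-ended manifold $G$ of dimension $n\geq3$ is diffeomorphic to a leaf without holonomy of a minimal lamination if and only if every compact subset of $G$ has a neighbourhood which embeds smoothly in the complement of every compact subset of $G$.
\end{maintheorem}

Table \ref{table} collects these criteria. Genericity is always meant in the Baire sense, and we do not claim that our solenoids embed in foliations of closed manifolds.

\begin{table}[ht]
\begin{tabular}{|c|c|}
\hline
\textbf{Kind of leaf} & \textbf{Necessary and sufficient condition}\\ \hline
Generic, not two-ended & Condition (D)\\ \hline
Generic, two-ended & Has a recurrent chain (\S\ref{ss.two})\\ \hline
Without holonomy, one-ended & Compact sets re-embed near infinity\\ \hline
Coexisting with $\R^n$ & Has a planar covering\\ \hline
Arbitrary, $n=3$ & None\\ \hline
\end{tabular}
\medskip
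\caption{Open manifolds as leaves of minimal laminations, $n\geq3$.}\label{table}
\end{table}

Several of our tools adapt known ideas. Forming a lamination as the closure of a space of pointed objects goes back to the Ghys--Kenyon example \cite{Gh99}. Coloured nets and totally disconnected extensions are used for this purpose in \cite{AL2}. Conformal rescaling to bounded geometry is due to Greene \cite{Gr}, and our drilling lemma is a quantitative form of Whitehead's construction of spines \cite{Wh}. Displaceability of compact sets plays an important role in the work of Mann and Rafi on mapping class groups \cite{MR}.

\subsection{Organization of the paper} Section \ref{s.prelim} proves that our conditions are necessary. In Section \ref{s.atlas} we build solenoids from atlases and reduce Theorems \ref{t.A} and \ref{t.C} to a statement about metrics on $G$ (Theorem \ref{t.metric}), whose proof is outlined in \S\ref{ss.strategy}. Section \ref{s.main} contains the inductive step, and Section \ref{s.proof} the induction. Theorem \ref{t.B} is proved in Section \ref{s.B}, independently of Sections \ref{s.main} and \ref{s.proof}. The Appendix treats the corollaries and the two-ended case.

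\section{Preliminaries}\label{s.prelim}

\subsection{Open manifolds and condition (D)}

Manifolds are smooth, connected, second countable and without boundary, and need not be orientable. \emph{Open} means non-compact. A \emph{domain} is a compact connected submanifold of codimension $0$ with non-empty boundary. A set is \emph{bounded} if its closure is compact. A compact set is \emph{full} if no component of its complement is bounded; there are then finitely many such components. Adding to a compact set its bounded complementary components gives a full compact set.

\begin{lemma}\label{l.ends}
Let $G$ be an open manifold.
\begin{enumerate}
\item If $A\subseteq G$ is full, every sufficiently large domain meets each component of $G\setminus A$ in a path-connected set.
\item If $G$ satisfies \textup{(D)} and has at least three ends, every end neighbourhood contains infinitely many ends.
\end{enumerate}
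\end{lemma}

\begin{proof}
(1) Take a domain $K_0$ containing $A$ in its interior. For each component $V$ of $G\setminus A$, join the components of $\partial K_0\cap V$ by paths in $V$. Let $B$ be a domain containing $K_0$ and these paths, and let $x\in B\cap V$. If $x\in K_0$, follow a path in $V$ which leaves $K_0$. If $x\notin K_0$, follow a path in $B$ towards $K_0$. In both cases we reach $\partial K_0$ inside $B\cap V$.

(2) After shrinking the end neighbourhood $V$, we may assume that $G\setminus V$ is connected. By (D), $V$ contains a domain with three unbounded complementary components. Only one of these can meet $G\setminus V$. So $V$ contains two disjoint end neighbourhoods, and we iterate.
\end{proof}

\subsection{Minimal laminations and obstructions}

Changes of charts in a lamination are smooth along the leaves, with all leafwise derivatives continuous. Fix a leafwise Riemannian metric $g$. We use the following standard facts.

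\begin{itemize}
\item In a minimal lamination, every point lies within uniformly bounded leafwise distance of any given non-empty open set.
\item The saturation of a meagre subset of a transversal is meagre, and the leaves without holonomy form a residual set \cite{CaCo}.
\item \emph{Reeb stability.} A domain $K$ in a leaf without holonomy is a slice of a leafwise smooth embedding of $K\times T$, where $T$ is open in a transversal \cite[Proposition 11.4.8]{CaCo}.
\item \emph{Lessa's theorem} \cite{Le}. If $x_k\to x$, a subsequence of the pointed leaves $(L_{x_k},x_k)$ converges smoothly to a covering space of $L_x$. In particular, every domain of this covering embeds in some $L_{x_k}$.
\end{itemize}
For analytic sets, the Kuratowski--Ulam theorem and the Banach--Mazur game we refer to \cite{Ke}.

\begin{proposition}[Obstructions]\label{p.obst}
Let $\cL$ be a minimal lamination with open leaves.
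\begin{enumerate}
\item If $G$ is the generic leaf of $\cL$, then $G$ satisfies \textup{(D)}.
\item If $L$ is a leaf without holonomy, every domain of $L$ embeds in every end neighbourhood of $L$.
\item If some leaf is diffeomorphic to $\R^n$, every leaf has a planar covering.
\end{enumerate}
\end{proposition}

\begin{proof}
End neighbourhoods in leaves contain balls of arbitrarily large radius. So (2) follows from Reeb stability and minimality. Item (3) follows from Lessa's theorem, taking the points $x_k$ in the leaf $\R^n$.

For (1), fix a compact set $K\subseteq G$ and a point $o\in K$. In the Polish space of continuous maps $G\to\cL$, let $\cD$ be the set of diffeomorphisms onto leaves. It is a Borel set. Indeed, being a local diffeomorphism into a leaf amounts to countably many Borel conditions in charts, and injectivity is a $G_\delta$ condition. Given these, $f$ is onto its leaf if and only if $f^*g$ is complete, which is again a Borel condition. Hence the sets
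$$E_R=\{f(o): f\in\cD,\ K\text{ has diameter at most }R\text{ in }(G,f^*g)\},\qquad R\in\N,$$
are analytic, and so have the Baire property. Their union contains all leaves diffeomorphic to $G$. Therefore some $E_R$ is residual in some product chart.

By the Kuratowski--Ulam theorem, the plaques of this chart which miss $E_R$ form a meagre subset of the transversal. Choose a leaf $L$ diffeomorphic to $G$ outside its saturation. By minimality, $E_R\cap L$ comes within bounded distance of every point of $L$. So every end neighbourhood of $L$ contains $f(K)$ for some diffeomorphism $f:G\to L$. This is condition (D).
\end{proof}

\section{From atlases to laminations}\label{s.atlas}

\subsection{Bounded atlases}

Write $B(r)$ for the open ball of radius $r$ about $0$ in $\R^n$. A \emph{weighted atlas} of a manifold $M$ consists of a set of \emph{vertices} and, for each vertex $v$, of
\begin{itemize}
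\item a chart $z_v$ with values in $B(3)$;
\item a non-zero smooth function $\chi_v:M\to[0,1]$ with compact support in the domain of $z_v$;
\item a \emph{colour} $\col(v)\in\{1,\dots,N\}$ and a \emph{tag} $\tg(v)$ in the compact space $\N\cup\{\infty\}$.
\end{itemize}
Put $p_v=\chi_v\cdot(1,z_v):M\to\R^{n+1}$. Two vertices, possibly equal, are \emph{adjacent} if the supports of their weights meet. The atlas is \emph{$N$-bounded} if
\begin{enumerate}
\item[(A1)] at each point of $M$ some $\chi_v$ equals $1$;
\item[(A2)] each vertex is adjacent to at most one vertex of each colour;
\item[(A3)] the maps $(\chi_vp_{v'})\circ z_v^{-1}$, extended by zero to $\R^n$, have $C^2$-norm at most $N$.
\end{enumerate}
We call $\sum_v|dp_v|^2$ the \emph{atlas metric} of $M$.

\medskip
\paragraph{\textbf{Patterns}} If $v$ is adjacent to a vertex $v'$ of colour $a$, put $v\cdot a=v'$ and $q_a(v)=(\chi_vp_{v'})\circ z_v^{-1}$. If there is no such vertex, put $v\cdot a=v$ and $q_a(v)=0$. This defines $v\cdot w$ for every finite word $w$ in the colours. By (A2), a chain of adjacent vertices is determined by its colours and either of its endpoints.

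By (A3), the tuple $(q_a(v))_a$ lies in a $C^1$-compact set depending only on $n$ and $N$. Fix a continuous surjection from the Cantor set onto this compact set, and any set-theoretic section of it. The \emph{label} $\lambda(v)$ consists of $\col(v)$, $\tg(v)$ and the image of $(q_a(v))_a$ under the section. The \emph{pattern} of $v$ is
$$\xi(v)=\big(\lambda(v\cdot w)\big)_w .$$
Patterns lie in a fixed compact, metrizable, totally disconnected product space. On this space we have continuous functions $\col$, $\tg$, $q_a$, read from the label of the empty word, and continuous shifts $\xi\mapsto\xi\cdot w$ with $\xi(v)\cdot w=\xi(v\cdot w)$.

A pattern does not record which chains of vertices close up. This will allow a manifold to be approximated by pieces of its coverings.

\begin{proposition}[From atlases to laminations]\label{p.lam}
Let $\cF$ be a family of $n$-manifolds with $N$-bounded atlases, and let $X$ be the closure of the set of their patterns. There is a solenoid $\cL$, depending only on $X$ and with transversals in $X$, and for each $M\in\cF$ a local $C^1$-diffeomorphism $J$ from $M$ onto a leaf, such that:
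\begin{enumerate}
\item If the vertices of $M$ have distinct patterns, the leaf $J(M)$ is diffeomorphic to $M$. This is the case if exactly one vertex of $M$ has tag $\infty$.
\item Suppose that each $M\in\cF$ has a point $x_M$ with the following property: for every neighbourhood $O$ of $J(x_M)$ there is $R$ such that $J^{-1}(O)$ is $R$-dense, for the atlas metric, in every member of $\cF$. Then $\cL$ is minimal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C=\{(s,z)\in[0,1]\times\R^n:|z|\leq3s\}$, and let $Y$ be the compact metrizable space obtained from $C\times X$ by collapsing $\{0\}\times X$ to a point $*$. Define $J:M\to Y^N$ by $J(x)_a=[p_v(x),\xi(v)]$ if $\chi_v(x)>0$ for a vertex $v$ of colour $a$, and $J(x)_a=*$ otherwise. Let $\cL$ be the closure of $\bigcup_{M\in\cF}J(M)$. By (A1), the open sets $\cL_a=\{y\in\cL:y_a\neq*\}$ cover $\cL$.

Write $q_a=(q_a^0,q_a')$ with $q_a^0$ real valued, and put
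$$\Omega_a=\{(z,\xi)\in\R^n\times X:\col(\xi)=a,\ q_a^0(\xi)(z)>0\}.$$
Consider the continuous maps
$$\Psi_a(z,\xi)=\Big(\big[\,q_b(\xi)(z)\big/\sqrt{q_a^0(\xi)(z)},\ \xi\cdot b\,\big]\Big)_b\quad\text{on }\Omega_a,$$
and $\pi_a(y)=(z,\xi)$ on $\cL_a$, where $y_a=[s(1,z),\xi]$. On a dense subset of $\Omega_a$ we have $\Psi_a(z,\xi(v))=J(z_v^{-1}(z))$, so $\Psi_a$ takes values in $\cL$. The identity $s^2=q_a^0(\xi)(z)$ holds on the sets $J(M)\cap\cL_a$, hence on $\cL_a$. By density again, $\pi_a:\cL_a\to\Omega_a$ and $\Psi_a$ are inverse homeomorphisms. The changes of charts are
\begin{equation}\label{e.change}
(z,\xi)\longmapsto\big(q_b'(\xi)(z)/q_b^0(\xi)(z),\ \xi\cdot b\big).
\end{equation}
Thus $\cL$ is a leafwise $C^1$ solenoid, and $J$ is a local diffeomorphism into a leaf. A plaque which meets $J(M)$ lies over $\xi(v)$ for a vertex $v$ of $M$, so it is contained in $J(M)$. Hence $J(M)$ is a whole leaf.

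(1) If the patterns are distinct, $J$ is injective. Suppose that $o$ is the only vertex of tag $\infty$ and that $\xi(v)=\xi(v')$. The colours of a chain from $v$ to $o$ define a chain from $v'$ to a vertex of tag $\infty$. The two chains have the same colours and the same endpoint, so $v=v'$.

(2) The $C$-components of the coordinates $y_a$ are leafwise $C^1$ functions on $\cL$. The squares of their differentials add up to a continuous leafwise metric, which $J$ pulls back to the atlas metrics. By hypothesis and the Arzel\`a--Ascoli theorem, every leaf meets $\overline O$. So the closure of any leaf contains each $J(x_M)$, hence each leaf $J(M)$, hence all of $\cL$.

Finally, $\cL$ has a compatible smooth structure, by the usual argument for manifolds \cite[Chapter 2]{Hi}. Suppose an open set $O$ has been smoothed, and let $(z,\xi)$ be a product chart on $O'$. On $O\cap O'$, approximate $z$ by a leafwise smooth map $z'$, with a leafwise $C^1$ error which is less than $1/2$ and decays quadratically at the frontier of $O\cap O'$ in $\R^n\times X$. Put $z'=z$ on $O'\setminus O$. Then $(z',\xi)$ is a chart which smooths $O\cup O'$, and finitely many steps suffice. The types of the leaves are as stated, because $C^1$-diffeomorphic smooth manifolds are diffeomorphic.
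\end{proof}

\subsection{Regular metrics and nets}

Fix $\eta=10^{-20}$. From now on a \emph{metric} is a locally Lipschitz Riemannian metric.

\begin{definition}
A metric $h$ is \emph{$\alpha$-regular at $x$} if there is a smooth embedding $\varphi:B(20)\to M$ with $\varphi(0)=x$ such that the matrix of $\varphi^*h$ is the identity at $0$ and is $\alpha$-Lipschitz for the operator norm. It is \emph{regular} if it is $7\eta$-regular at every point. The corresponding maps $\varphi$ are \emph{regular charts}.
\end{definition}

A regular metric is complete, and a regular chart changes distances in $B(9)$ by a relative error less than $10^{-17}$. The transition maps between regular charts are uniformly bounded in $C^2$, by the transformation law of the Christoffel symbols, which holds almost everywhere.

\begin{lemma}[Rescaling]\label{l.rescale}
Let $g$ be a metric on $M$. Distances and Lipschitz constants refer to $g$.
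\begin{enumerate}
\item Suppose that $s^{-2}g$ is $\alpha$-regular at $x$, where $s>0$ is a constant and $\alpha\leq4\eta$. If $r$ is a positive $\eta$-Lipschitz function with $r(x)\leq s$, then $r^{-2}g$ is $(\alpha+3\eta)$-regular at $x$.
\item Let $Z\subseteq M$ be closed, let $0<c\leq1$, and let $u:M\to[c,1]$ be $\eta$-Lipschitz and equal to $c$ off $Z$. Let $Z^+$ be the open $c/\eta$-neighbourhood of $Z$. There is an $\eta$-Lipschitz function $0<r\leq u$, equal to $u$ on $Z$, such that $r^{-2}g$ is $4\eta$-regular off $Z^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace the chart $\varphi$ by $z\mapsto\varphi(r(x)z/s)$. In the new chart, $r(x)^{-2}g$ is $\alpha$-Lipschitz. The factor $(r(x)/r)^2$ equals $1$ at $0$ and is $2.1\eta$-Lipschitz. Their product is $(\alpha+3\eta)$-Lipschitz.

(2) Since $g$ is locally Lipschitz, there is a function $s$, locally bounded away from $0$, such that $s(y)^{-2}g$ is $\eta$-regular at $y$ for each $y$. Put
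$$r(x)=\min\Big\{u(x),\ \inf_{y\notin Z^+}\big(s(y)+\eta\,d(x,y)\big)\Big\}.$$
This function is positive and $\eta$-Lipschitz, and (1) applies off $Z^+$. A path from $x\in Z$ to $y\notin Z^+$ meets the frontier of $Z$, where $u=c$, and then has length at least $c/\eta$ left. Hence $u(x)\leq\eta\,d(x,y)$, and $r=u$ on $Z$.
\end{proof}

Taking $Z=\emptyset$, we see that every manifold has a $4\eta$-regular metric.

\medskip
\paragraph{\textbf{Nets}} A \emph{net} for a regular metric is a maximal $1$-separated set of points $v$, each with a regular chart $\varphi_v$ centred at $v$, a tag, and one of $20^n$ colours. We require distinct vertices at distance at most $8$ to have distinct colours. A ball of radius $8$ contains fewer than $20^n$ vertices. So any $1$-separated set with such data can be completed to a net, by adding vertices one at a time.

Fix a smooth bump function $\chi$, equal to $1$ on $B(3/2)$ and positive exactly on $B(1.9)$. Setting $z_v=\varphi_v^{-1}$ on $\varphi_v(B(3))$ and $\chi_v=\chi\circ z_v$ turns a net into an $N$-bounded atlas, with $N=N(n)$. Its atlas metric is at most a constant multiple of the regular metric.

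\subsection{Reduction to a statement about metrics}

\begin{theorem}\label{t.metric}
Let $G$ be an open manifold of dimension $n\geq3$. Assume one of the following:
\begin{enumerate}
\item[(I)] $G$ satisfies \textup{(D)} and does not have exactly two ends;
\item[(II)] $G$ has one end, and every domain embeds outside every compact set.
\end{enumerate}
Then $G$ has a regular metric and a net with exactly one vertex $o$ of tag $\infty$, such that:
\begin{enumerate}
\item[(a)] for every $j$, the vertices of tag at least $j$ are $R_j$-dense for some $R_j$;
\item[(b)] for every $R$ there is $j$ such that each vertex of tag at least $j$ is $f(o)$ for a smooth Riemannian isometry $f:B(o,R)\to B(f(o),R)$ which preserves the net, its charts, its colours, and the tags of the vertices other than $o$.
\end{enumerate}
In case \textup{(I)}, the maps $f$ extend to diffeomorphisms of $G$.
\end{theorem}

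\begin{proof}[Proof of Theorems \ref{t.A} and \ref{t.C} using Theorem \ref{t.metric}]
Necessity is Proposition \ref{p.obst}. For sufficiency, apply Proposition \ref{p.lam} to the atlas of the net. We get a solenoid $\cL$ with a leaf $J(G)$ diffeomorphic to $G$. By (b), $\xi(v)\to\xi(o)$ as $\tg(v)\to\infty$, and so $J(v)\to J(o)$. By (a), $\cL$ is minimal.

By \eqref{e.change}, the holonomy of a loop at $o$ is the germ at $\xi(o)$ of $\xi\mapsto\xi\cdot w$, for a word $w$ with $o\cdot w=o$. By (b), $v\cdot w=v$ for all vertices of large tag. Their patterns are dense in a neighbourhood of $\xi(o)$, so the holonomy is trivial. This proves Theorem \ref{t.C}.

Now assume (I). We must show that $G$ is the generic leaf. We first extend (b) to all vertices.

\smallskip
\noindent\emph{Claim. Given a vertex $v$ and $R>0$, there is a neighbourhood $O$ of $\xi(v)$ such that each vertex with pattern in $O$ is $f(v)$ for a diffeomorphism $f$ of $G$ which preserves the metric and the net, except possibly tags, on $B(v,R)$.}

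\smallskip
Indeed, choose a chain from $v$ to $o$. If $\xi(v')$ is close to $\xi(v)$, the same colours define a chain from $v'$ to a vertex of large tag. This vertex is $f(o)$, with $f$ as in (b) on a ball containing $B(v,R)$ and the first chain. The second chain is then the image of the first, so $v'=f(v)$.

We now give a strategy for the second player in the Banach--Mazur game on $X$. Fix an exhaustion $(K_m)$ of $G$ by domains. At turn $m$, the player picks a vertex $v_m$ whose pattern lies in the open set just played by the opponent. Put $F_1=\mathrm{id}$. For $m>1$ put $F_m=f_{m-1}\circ F_{m-1}$, where the diffeomorphism $f_{m-1}$ is given by the Claim and maps $v_{m-1}$ to $v_m$. The player then chooses $R_m\geq R_{m-1}+1$ (with $R_0=0$) such that $F_m(K_m)\subseteq B(v_m,R_m)$, and plays a clopen neighbourhood $O_m$ of $\xi(v_m)$ so small that
\begin{itemize}
\item it has diameter less than $1/m$ and satisfies the Claim for $v_m$ and $R_m+100$;
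\item $\xi\cdot w\neq\xi\cdot w'$ for $\xi\in O_m$, whenever $w,w'$ have length at most $m$ and $v_m\cdot w\neq v_m\cdot w'$.
\end{itemize}

Let $\xi$ be the point of $\bigcap_mO_m$. The sets $F_m^{-1}(B(v_m,R_m))$ increase and exhaust $G$. On the $m$-th of them, the pull-backs of the net by $F_m,F_{m+1},\dots$ agree except for tags. The tags converge, because $\xi(v_m)\to\xi$. In the limit we obtain a new $N$-bounded atlas \emph{on the same manifold $G$}. Its patterns are the points $\xi\cdot w$ of $X$, and distinct vertices have distinct patterns by the last requirement on $O_m$. Adding this atlas to the family changes neither $X$ nor $\cL$. By Proposition \ref{p.lam}, the plaques over $\xi$ lie in a leaf diffeomorphic to $G$.

This holds for every play, so it holds for a residual set of $\xi\in X$. Theorem \ref{t.A} follows.
\end{proof}

\subsection{Strategy of the proof of Theorem \ref{t.metric}}\label{ss.strategy}

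We fix the metric on larger and larger compact sets, called cores. The hypothesis provides copies of any core, but no control on the amount of topology that lies between them. The difficulty is to absorb an arbitrarily complicated compact set while keeping each of its points near a copy of each earlier core.

Two operations achieve this. \emph{Drilling} pushes the compact set off a dense forest of tunnels of definite width. Afterwards each new point is close to a region where the metric is still free to change, and which is connected to infinity. \emph{Attaching} joins this region to distant copies of an earlier core by long tubes, which the new metric declares to be short. The constants in both operations are independent of the compact set. The earlier cores are attached according to a Toeplitz sequence, so that each one recurs with bounded gaps.

\section{Drilling and the main Lemma}\label{s.main}

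In this section $G$ satisfies (I) or (II). An embedding of a domain into $G$ is \emph{admissible} if it extends to a diffeomorphism, in case (I), and always, in case (II). We fix a point $o\in G$ and the constants
$$\delta=10^{-2},\qquad\eps=10^{-8},\qquad\Lambda=2/\eta,\qquad c=\eps\eta/100.$$

\subsection{Two topological lemmas}

The first lemma places copies of a domain side by side. This is the step which fails for two ends.

\begin{lemma}[Placing]\label{l.place}
Let $A\subseteq G$ be full, let $x_1,\dots,x_k\notin A$, and let $K$ be a compact set containing $A$ and these points. There are a domain $B\supseteq K$ and admissible embeddings $f_1,\dots,f_k:B\to G\setminus K$ with disjoint images, such that
\begin{itemize}
\item $\Omega=G\setminus(A\cup\bigcup_if_i(B))$ has no bounded component;
\item $x_i$ is joined to $f_i(\partial B)$ by a path which lies in $\Omega$ except for its endpoint.
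\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case 1. $G$ has one end.} Take a full domain containing $K$. Its complement is connected, so by adding $1$-handles we get a domain $B$ with connected boundary. Choose the $f_i$ successively, each with image outside $K$ and the previous images. Removing a domain with connected boundary from a connected open set leaves it connected. So $\Omega$ is connected, and both conclusions follow.

\emph{Case 2. $G$ satisfies \textup{(D)} and has at least three ends.} By Lemma \ref{l.ends} there is a full domain $B$, with $K$ in its interior, such that each component $V$ of $G\setminus A$ meets $B$ in a connected set and contains more than $k$ components of $G\setminus B$. Choose distinct components $V_1,\dots,V_k$ of $G\setminus B$, with $V_i$ in the same component of $G\setminus A$ as $x_i$. Choose diffeomorphisms $f_i$ with $f_i(B)\subseteq V_i$.

The component of $\Omega$ containing $B\cap V$ contains an unused component of $G\setminus B$, so it is unbounded. It reaches $f_i(\partial B)$ whenever $V_i\subseteq V$. Any other component of $\Omega$ has its closure in some $V_i$. It is therefore a component of $G\setminus f_i(B)$, and is unbounded because $f_i(B)$ is full.
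\end{proof}

For a regular metric $h$ and a compact set $Q$, let $U(h,Q)$ be the union of the unbounded components of $\{x:d(x,Q)>\delta\}$. Its complement is a full compact set.

\begin{lemma}[Drilling]\label{l.drill}
Let $h$ be a regular metric on $G$, let $W$ be the complement of a full compact set, and let $K$ be a domain containing $G\setminus W$. There is a diffeomorphism $\psi$ of $G$, supported in the $2$-neighbourhood of $W$, such that $U(h,\psi(K))$ and $W$ are at Hausdorff distance at most $2$.
\end{lemma}

\begin{proof}
\emph{The forest.} Consider trees whose vertices form a $1$-separated subset of $W$, and whose edges join vertices at distance exactly $1$. Take a maximal one. No point of $W$ is at distance exactly $1$ from its vertex set. So each component of $W$ is either \emph{covered}, meaning that all its points are at distance less than $1$ from the vertices, or lies entirely at distance greater than $1$. Repeat inside the uncovered components. We obtain finitely many trees, whose vertices together are $1$-separated and $1$-dense in $W$. Each tree covers an unbounded set, so it is infinite.

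In each of these trees $\Gamma$, choose a non-empty finite subtree $\Gamma_0$ containing all vertices within distance $3$ of $K$. Enlarge it so that all components of $\Gamma\setminus\Gamma_0$ are infinite. Delete all but one of the edges joining $\Gamma_0$ to the rest of $\Gamma$. The resulting forest has the same vertices, and all its components are still infinite.

\emph{The tunnels.} For each remaining edge $e$, take a regular chart $\varphi_e$ centred at one of its vertices. In this chart, let $I_e$ be the straight segment between the two vertices and let $E_e$ be its closed $2\delta$-neighbourhood. In the chart of any edge within distance $3$, $I_e$ stays within $10^{-7}$ of its chord. If $x=\sum s_ia_i$ and $y=\sum t_jb_j$ lie on Euclidean segments $[a_0,a_1]$ and $[b_0,b_1]$, then
$$|x-y|^2=\sum_{i,j}s_it_j|a_i-b_j|^2-s_0s_1|a_0-a_1|^2-t_0t_1|b_0-b_1|^2 .$$
It follows that $d(I_e,I_{e'})>1/2$ whenever $e$ and $e'$ have no common vertex.

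\emph{The contraction.} Orient each $\Gamma_0$ towards the one edge leaving it, which defines parents and children. If $\Gamma_0$ has an edge, choose a vertex $v$ of $\Gamma_0$ which has children, all of them childless. Let $e$ be the edge from $v$ to its parent. In the chart $\varphi_e$, let $H$ be the union of the segments from $v$ to the points of the sets $E_{e'}$, where $e'$ joins $v$ to a child. Then $H$ lies within $3\delta$ of the corresponding segments $I_{e'}$. So a small neighbourhood of $H$ misses all tunnels other than these $E_{e'}$ and $E_e$.

Multiply the radial vector field pointing to $v$ by a bump function, equal to $1$ on $H$ and supported in this neighbourhood. Its flow maps the convex set $E_e$ into itself and, after a long time, maps $H$ into $E_e$. Discard the children of $v$ and repeat. After finitely many steps we have a diffeomorphism $\psi^{-1}$ which maps all the tunnels into those of edges not contained in any $\Gamma_0$. The latter tunnels miss $K$.

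Hence $\psi(K)$ misses every $E_e$. The components of the forest are unbounded, so all vertices lie in $U(h,\psi(K))$. Thus $W$ lies in the $1$-neighbourhood of this set. Conversely, points at distance at least $2$ from $W$ are fixed by $\psi$ and belong to $K$, so they are not in $U(h,\psi(K))$.
\end{proof}

\subsection{The main Lemma}

\begin{definition}
Let $h$ be a regular metric on $G$ and $Q$ a compact connected set containing $o$. Put $U=U(h,Q)$. Define the \emph{depth} $\rho=d(\cdot,U)$, the \emph{core} $P=\{\rho\geq\Lambda\}$ and the \emph{rim} $S=\{\rho=\Lambda\}$. The pair $\st=(h,Q)$ is a \emph{state} if $o\in P$ and $h$ is $4\eta$-regular off $P$.
\end{definition}

The core is compact, and $\rho\geq\delta$ on $Q$. To \emph{descend} from a point is to follow a shortest path to $\overline U$, along which the depth decreases at unit speed. A $4\eta$-regular metric and the closed ball of radius $\Lambda$ about $o$ form a state. The objects attached to states $\st^*$ and $\st'$ carry the same decoration.

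\begin{lemma}[Main Lemma]\label{l.main}
There is an absolute constant $C$, and for each state $\st^*$ a constant $C(\st^*)$, with the following property. Given states $\st,\st^*$ and a compact set $K$, there are a state $\st'$ with $K\subseteq Q'$ and finitely many admissible embeddings $f_y$ of a domain containing $G\setminus U^*$, such that:
\begin{enumerate}
\item the sets $\{\rho\geq\delta\}$ and $f_y(\{\rho^*\geq\delta\})$ are pairwise disjoint and contained in $P'$;
\item $h'=h$ on $\{\rho\geq\Lambda-100\}$, and $f_y^*h'=h^*$ on $\{\rho^*\geq\Lambda-100\}$;
\item $\rho'\leq C$ outside $(P\setminus S)\cup\bigcup_yf_y(P^*\setminus S^*)$;
\item each point of $S$ is joined in $P'$ to some $f_y(o)$ by a path of $h'$-length at most $C(\st^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near depth $\delta$, at scale $\eps$. Put $\ell=(\delta-\rho)/\eps$ and $\ell^*=(\delta-\rho^*)/\eps$. These functions increase as one descends.

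\smallskip
\noindent\emph{Step 1. Stubs.} Let $Y$ be a maximal $100\eps$-separated subset of $\{\ell=0\}$. Descend from $y\in Y$ for a length $20\eps$, and choose a regular chart $\varphi_y$ at $y$ in which the point reached lies on the positive first axis. Put $\theta_y(t,w)=\varphi_y(\eps t,\eps w)$ for $(t,w)\in\R\times\R^{n-1}$. Comparing with the two ends of the descending segment gives
\begin{equation}\label{e.stub}
|\ell(\theta_y(t,w))-t|\leq|w|+0.01\qquad(0\leq t\leq20,\ |w|\leq1).
\end{equation}
These cylinders are disjoint for distinct $y$. We call the part $t\leq15$ the \emph{stub} at $y$.

Each of the finitely many components of $U^*$ is at distance exactly $\delta$ from some point $y^*\in Q^*$. Fix such a point, and define $\theta_{y^*}$ and a stub in the same way, using a shortest path from $y^*$ to that component. Fix also a path of finite length from $y^*$ to $o$ in the open $\eps/2$-neighbourhood of the connected set $Q^*$. These choices depend only on $\st^*$.

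\smallskip
\noindent\emph{Step 2. Copies and tubes.} By descending, join each $\theta_y(20,0)$ to a point $x_y\in U$ by a path in $\{\ell>18\}$. Apply Lemma \ref{l.place} to $A=G\setminus U$ and the points $x_y$. We take its compact set so large that it contains these paths and neighbourhoods of $G\setminus U$ and $G\setminus U^*$, and that Lemma \ref{l.ends}(1) applies to $G\setminus U^*$ and $B$. We obtain embeddings $f_y:B\to U$ and an open set $\Omega$. For $0\leq s\leq18$ put
$$A_s=\{\ell\leq s\}\cup\bigcup_yf_y(\{\ell^*\leq s\}).$$
These compact sets are full. Indeed, from a point outside $A_s$ one reaches $\Omega$ by descending and, if the point is in $f_y(B)$, continuing inside $f_y(B\cap U^*)$ to $f_y(\partial B)$.

The path from $x_y$ given by Lemma \ref{l.place} ends at a point $f_y(b)$, with $b$ in some component of $U^*$. Let $y^*$ be the point chosen for that component. The component meets $B$ in a path-connected set, so $\theta_y(20,0)$ is joined to $f_y\theta_{y^*}(20,0)$ outside $A_{18}$. By \eqref{e.stub}, the stubs at the points $y$ and the copied stubs at the points $f_y(y^*)$ lie in $A_{17}$. Prolong these paths along the axes up to the ends of the stubs. Since $n\geq3$, we can make them disjoint smooth arcs. Thickening the arcs gives disjoint embeddings
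$$\tau_y:[0,45]\times\{|w|\leq1\}\to G$$
such that $\tau_y=\theta_y$ for $t\leq15$, $\tau_y=f_y\theta_{y^*}\iota_y$ for $t\geq30$, and the part $15\leq t\leq30$ avoids $A_{12}$. Here $\iota_y(t,w)=(45-t,O_yw)$ for a suitable orthogonal matrix $O_y$. Let $T_s$ be the union of the sets $\tau_y([0,45]\times\{|w|\leq s\})$.

\smallskip
\noindent\emph{Step 3. The metric.} Use $h$ on $\{\ell<10\}$, and use $(f_y)_*h^*$ on $f_y(\{\ell^*<10\})$. On the tubes use the metric whose pull-back by $\tau_y$ is
$$(1-\beta(t))\,\theta_y^*h+\beta(t)\,(\theta_{y^*}\iota_y)^*h^*,$$
where $\beta$ is $0$ for $t\leq15$, is $1$ for $t\geq30$, and is affine in between. These definitions agree on overlaps. In the coordinates $(\eps t,\eps w)$, both tensors are $7\eta$-Lipschitz and within $350\eta\eps$ of the identity. So their interpolation is $100\eta$-Lipschitz. Choose a metric $g$ on $G$ which agrees with this one on $A_9\cup T_{0.9}$.

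Let $u=\min\{1,c+\eta(\rho-30)\}$ on $\{\rho\geq30\}$. Define $u$ in the same way on the sets $f_y(\{\rho^*\geq30\})$, and let $u=c$ elsewhere. Apply Lemma \ref{l.rescale}(2) with $Z=A_8\cup T_{3/4}$, and put $\bar h=r^{-2}g$.

Here $Z^+$ is the $\eps/100$-neighbourhood of $Z$. So $c^{-2}g$ is $\eta$-regular at every point of $Z^+$, and by Lemma \ref{l.rescale}(1), $\bar h$ is $4\eta$-regular wherever $u=c$. At points with $30<\rho<\Lambda$, the metric $g$ is $4\eta$-regular, so $\bar h$ is $7\eta$-regular. On $\{\rho\geq\Lambda-100\}$ we have $\bar h=h$. The same holds in the copies. Hence $\bar h$ is regular and satisfies (2). Since $r\geq c$ on $Z$, the $\bar h$-length of a path in $Z$ is at most $1/c$ times its $g$-length.

\smallskip
\noindent\emph{Step 4. The free region.} Let $W$ be the union of the unbounded components of the complement of $A_1\cup T_{1/2}$. We claim that
\begin{equation}\label{e.free}
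G\setminus(A_6\cup T_{1/2})\subseteq W.
\end{equation}
Since $A_6$ is full, a point on the left is joined to $W$ by a path avoiding $A_6$. By \eqref{e.stub}, this path meets the tubes only where $4<t<41$. The shell $\tau_y((3,42)\times\{1/2<|w|<1\})$ misses $A_1\cup T_{1/2}$, and it is connected because $n\geq3$. For each $y$, reroute the path through this shell, from just before its first visit to $\tau_y(\{|w|\leq1/2\})$ until just after its last one. The new path avoids $A_1\cup T_{1/2}$, which proves \eqref{e.free}.

\smallskip
\noindent\emph{Step 5. Distances.} Put $\Pi=A_{1/2}\cup T_0$. It contains $\{u>c\}$, and it is at $g$-distance at least $\eps/3$ from $W$. We have $r\leq c$ within $g$-distance $\eps/3$ of $W$, so
\begin{equation}\label{e.far}
d_{\bar h}(\Pi,W)\geq\eps/(3c)>\Lambda+2 .
\end{equation}

Next, let $x$ lie outside $(P\setminus S)\cup\bigcup_yf_y(P^*\setminus S^*)$. If $x\in A_6$, descend to the level $\ell=7$ or $\ell^*=7$, which takes $g$-length at most $\Lambda$. By \eqref{e.free} we are now in $W$ or in $T_{1/2}$. In the second case, a segment in the tube leads to a point $\tau_y(20,w)$ with $|w|=2/3$, which is in $W$. These paths lie in $Z$. Hence
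\begin{equation}\label{e.near}
d_{\bar h}(x,W)\leq(\Lambda+1)/c .
\end{equation}

Finally, descend from a point of $S$ to a point $x_1$ with $\ell(x_1)=0$, and take $y\in Y$ within $100\eps$ of $x_1$. In the chart $\varphi_y$, for $p$ on the segment $[x_1,y]$ and any point $q$,
$$|p-q|^2\geq\min\{|x_1-q|^2,|y-q|^2\}-|x_1-y|^2/4 .$$
Apply this to the nearby points $q\in U$. Since $(50\eps)^2\leq\delta\eps/400$, we get $\rho\geq\delta-\eps/2$ on the segment. From $y$, follow the axis of $\tau_y$ to $f_y(y^*)$, and then the image under $f_y$ of the path fixed in Step 1. We have reached $f_y(o)$ by a path in $\Pi$, whose $\bar h$-length is bounded in terms of $\st^*$ alone.

\smallskip
\noindent\emph{Step 6. Drilling.} Let $Q'$ be a domain containing $K$ and $G\setminus W$. Apply Lemma \ref{l.drill} to $\bar h$, $W$ and $Q'$, and put $h'=\psi^*\bar h$. The depth of $\st'=(h',Q')$ satisfies
$$|\rho'(x)-d_{\bar h}(\psi(x),W)|\leq2,$$
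and $\psi$ is supported in the $2$-neighbourhood of $W$. By \eqref{e.far}, $\psi$ is the identity near $\Pi$, and $\Pi\subseteq P'$. So $\st'$ is a state, and (1), (2) and (4) hold. Item (3) follows from \eqref{e.near}, with $C=(\Lambda+1)/c+2$.
\end{proof}

\section{Proof of Theorem \ref{t.metric}}\label{s.proof}

\paragraph{\textbf{The metric}} Fix a state $\st_0$ and an exhaustion $(K_m)$ of $G$ by domains. The \emph{order} of an integer $m\geq1$ is the largest $k$ such that $2^k$ divides $m$. If $m$ has order $k$, obtain $\st_m$ from the Main Lemma with
$$\st=\st_{m-1},\qquad\st^*=\st_{2^k-1},\qquad K=K_m .$$
The embeddings $f_y$ produced at this stage are \emph{copy maps of order $k$}. Write $h_m$, $P_m$ and $S_m$ for the metric, core and rim of $\st_m$, and put $H_k=P_{2^k-1}$.

By item (1) the cores increase, and $K_m\subseteq P_{m+1}$. By item (2) all later metrics agree with $h_m$ on the $100$-neighbourhood of $P_m$. So the $h_m$ converge to a regular metric $h$ on $G$, and each copy map of order $k$ is isometric for $h$ on the $100$-neighbourhood of $H_k$.

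\medskip
\paragraph{\textbf{The net}} Choose a maximal $1$-separated subset of $P_0$ containing $o$, with charts and colours. Give $o$ the tag $\infty$ and the other vertices the tag $0$. At a stage $m$ of order $k$, transport the vertices of $H_k$ by each copy map, together with their charts and colours, and put
$$\tg(f_y(v))=\min\{k,\tg(v)\}.$$
By (1) and (2), the sets $P_{m-1}$ and $f_y(H_k)$ are at mutual distance at least $100$, so no conflict arises. Complete to a maximal $1$-separated subset of $P_m$, choose charts and colours for the added vertices, and give them the tag $0$. By maximality, nothing is added inside $P_{m-1}$ or the copies. In the limit we have a net in which only $o$ has tag $\infty$.

\medskip
\paragraph{\textbf{Proof of (b)}} Let $j\geq1$. A vertex $v\neq o$ of tag at least $j$ is the image, under a copy map of order $k\geq j$, of an earlier vertex of $H_k$ of tag at least $j$. By induction on the stage $m$ at which $v$ appears, $v=f(o)$, where $f$ is a composition of copy maps of orders at least $j$, defined near $H_j$ and with $f(H_j)\subseteq P_m$.

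The stages before $2^k$ have order less than $k$. So a copy map of order $k$ preserves all tags in $H_k$ except that of $o$. Therefore $f$ preserves the metric and the net on $H_j$, apart from the tag of $o$. In case (I), $f$ extends to a diffeomorphism because its factors do. Since the sets $H_j$ exhaust $G$, this proves (b).

\medskip
\paragraph{\textbf{Proof of (a)}} By item (3), descending gives the following.
\begin{enumerate}
\item[$(\dagger)$] Let $x\in P_m$ lie neither in $P_{m-1}$ nor in a copy made at stage $m$, or else lie on the rim of one of these sets. Then $x$ is joined in $P_m$ to $S_m$ by a path of length at most $C$.
\end{enumerate}
Fix $j\geq1$ and put $p=2^{j+1}$. Let $\Delta$ bound the depth in the states $\st_0,\dots,\st_{p-1}$, and put
$$R'=\Delta+pC,\qquad R_j=R'+pC+C(\st_{2^j-1}).$$
We prove the following by induction over the integers $m\equiv-1\pmod p$.

\smallskip
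\noindent\emph{Each point of $P_m$ is joined inside $P_m$ either to a vertex of tag at least $j$ by a path of length at most $R_j$, or to $S_m$ by a path of length at most $R'$.}

\smallskip
For $m=p-1$ the second alternative always holds. Assume the statement up to $m$, and let $x\in P_{m+p}$. Stage $m+1$ has order $k>j$, and the stages $m+2,\dots,m+p$ have order at most $j$.

\emph{Case 1. $x$ lies in $P_m$ or in a copy made at stage $m+1$.} The induction hypothesis applies to $P_m$. It also applies to $H_k$, because $2^k-1\leq m$ and $2^k-1\equiv-1\pmod p$. Copy maps of order $k$ send tags at least $j$ to tags at least $j$. So either the first alternative holds for $x$, or $x$ reaches the rim of $P_m$ or of its copy within length $R'$. In the latter case, repeated use of $(\dagger)$ leads to $S_{m+2^j}$ within a further length $2^jC$. Stage $m+1+2^j$ has order exactly $j$, so item (4) leads from there to a vertex of tag $j$. Thus the first alternative always holds in this case.

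\emph{Case 2. Any other point $x$.} It first appears at a stage $m'$ with $m<m'\leq m+p$, either outside the copies or in a copy of some $H_i$ with $i\leq j$. By $(\dagger)$ it reaches $S_{m'}$ within length $\Delta+C$, and hence $S_{m+p}$ within length $R'$.

This completes the induction. Every point of $G$ belongs to some $P_m$ with $m\equiv-1\pmod p$, so Case 1 proves (a). This finishes the proof of Theorem \ref{t.metric}, and hence of Theorems \ref{t.A} and \ref{t.C}.\qed

\section{Proof of Theorem \ref{t.B}}\label{s.B}

The implication (2)$\Rightarrow$(3) is Proposition \ref{p.obst}(3). Let $\cF$ contain one manifold from each diffeomorphism class of open $n$-manifolds with a planar covering. It suffices to construct a minimal solenoid with generic leaf $\R^n$ which contains all members of $\cF$.

We close up large pieces of the planar coverings into standard spheres, and attach these spheres to all members of $\cF$ by connected sum. This makes their patterns recur everywhere without changing any diffeomorphism type.

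\subsection{Connected sums of nets}

Suppose we are given manifolds with regular metrics and nets, arranged in a rooted tree. Each of them, except the root, has a distinguished vertex $m$, its \emph{mouth}, and is to be attached at a vertex $v$ of its parent. The attaching vertices in each summand are distinct, and are at distance greater than $20$ from the mouth of that summand.

Remove the closed balls of radius $1/100$ in the charts $\varphi_v$ and $\varphi_m$, and identify
$$\varphi_v(z)\sim\varphi_m\big(z/(400|z|^2)\big)\qquad(1/100<|z|<1/4).$$
Near each hole, multiply the weights of the summand by a fixed radial cut-off, equal to $0$ for $|z|\leq1/50$ and to $1$ for $|z|\geq1/20$. Keep the tags, and restrict the charts. Give a vertex $v'$ the new colour $(\col(v'),\col(v))$ if it is within distance $10$ of the mouth of its own summand and this mouth is attached at $v$. Otherwise give it the colour $(\col(v'),0)$.

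The result is an $N$-bounded atlas on the connected sum, with $N$ depending only on $n$. Conditions (A1) and (A3) are immediate. For (A2), note that a vertex has neighbours in another summand only if it is within distance $3$ of its mouth or of an attaching vertex. In the first case, its neighbours in its own summand have non-zero second colour, and those in the parent have second colour $0$. In the second case, its neighbours in its own summand have second colour $0$, and those in different children have different non-zero second colours. Neighbours in one summand are distinguished by their first colours.

Since $n\geq2$, paths in a summand can be pushed off the balls $|z|<1/20$, multiplying their length by a bounded factor. So a bound on distance in a summand gives a bound for the atlas metric of the sum.

\subsection{The construction}

Give each $L\in\cF$ a $4\eta$-regular metric and a net, with one vertex $o_L$ of tag $\infty$ and all other tags $0$. Call every vertex $v$ of $L$ a \emph{site}, of \emph{type} $\lfloor d(o_L,v)\rfloor$.

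We construct inductively copies $\Sigma_1,\Sigma_2,\dots$ of the standard sphere $S^n$, with regular metrics and nets. Each $\Sigma_k$ has a mouth, and another vertex at distance greater than $20$ from the mouth, its \emph{tip}. The remaining vertices at distance greater than $20$ from the mouth are its sites, and they have types in $\{0,\dots,k-1\}$.

The \emph{bubble} $\mathcal B_k$ is defined recursively. Attach $\Sigma_{i+1}$ to the tip of $\Sigma_i$ for $1\leq i<k$; this is the \emph{main chain}. Then attach a copy of $\mathcal B_t$ at every site of type $t$ in the main chain. Bubbles are attached by the mouth of their first sphere, and $\mathcal B_0$ means that nothing is attached. For $L\in\cF$ and $0\leq k\leq\infty$, let $L^{(k)}$ be obtained from $L$ by attaching $\mathcal B_{\min\{t,k\}}$ at each site of type $t$. A bubble is a finite connected sum of standard spheres, and the sites are locally finite. Hence $L^{(k)}$ is diffeomorphic to $L$.

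\medskip
\paragraph{\textbf{The sphere $\Sigma_k$}} Suppose $\Sigma_1,\dots,\Sigma_{k-1}$ are given, and consider the patterns of the vertices $o_L$ in the manifolds $L^{(k-1)}$. They lie in the compact space of patterns, on which we fix a distance once and for all. Choose a finite subfamily $\cF_k\subseteq\cF$ whose patterns are $1/k$-dense among them.

For each $L\in\cF_k$, lift the metric and the net to a planar covering. Choose a lift $\hat o_L$ of $o_L$, and let $Z_L$ be the closed ball of radius $k+100$ about it. Let $Z_0$ be a closed Euclidean ball of radius $100$. By planarity, the $2/\eta$-neighbourhoods of these finitely many balls embed disjointly in $S^n$. Choose a metric on $S^n$ which agrees with the given ones on the $(1/\eta+100)$-neighbourhoods. Lemma \ref{l.rescale}, with $u=c=1$, turns it into a regular metric which is unchanged on $Z_0$ and on the sets $Z_L$.

Keep the lifted vertices within distance $k$ of the points $\hat o_L$, with their charts and colours, and complete them to a net by adding \emph{new} vertices. A kept vertex over a site of type $t$ gets type $\min\{t,k-1\}$. It gets tag $k$ if it lies over $o_L$, and all other tags are $0$. Choose the mouth near the centre of $Z_0$, and the tip at distance about $50$ from it. Give all new sites the type $k-1$. This defines $\Sigma_k$.

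\medskip
Let $\cL_n$ be the solenoid associated by Proposition \ref{p.lam} to the family $\{L^{(\infty)}:L\in\cF\}$. The only vertex of tag $\infty$ in $L^{(\infty)}$ is $o_L$. So every $L\in\cF$ is diffeomorphic to a leaf of $\cL_n$.

\subsection{Minimality and the generic leaf}

\begin{lemma}\label{l.dense}
For every $j\geq1$ there is $R$ such that the summands which are copies of $\Sigma_j$ are $R$-dense in every $L^{(\infty)}$.
\end{lemma}

\begin{proof}
In this proof, \emph{near} means within a distance depending only on $j$. A site of type at least $j$ is near a copy of $\Sigma_j$, along the main chain of its bubble.

Each $L$ is complete and non-compact, so each of its vertices is joined to a site of type at least $j$ by a path of length at most $2j+2$. Now consider $\Sigma_k$ with $k>j$. A new vertex is near a new site, which has type $k-1\geq j$. For a kept vertex, lift the path just described. Either the lift stays in $Z_L$ and ends at a kept vertex, whose type is at least $j$, or it reaches a point of $Z_L$ at distance at least $1$ from all kept vertices. Such a point is within distance $1$ of a new vertex. This proves the lemma for points in the root and in the summands $\Sigma_k$ with $k>j$.

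A summand $\Sigma_k$ with $k\leq j$ has bounded diameter, and lies in the main chain of some $\mathcal B_i$. If $i\geq j$, it is near the $\Sigma_j$ of that chain. If $i<j$, it is near the summand to which the chain is attached, which is the root or some $\Sigma_{k'}$ with $k'>i\geq k$. After at most $j$ such moves we are in a case already treated.
\end{proof}

Fix $L\in\cF$ and $k\geq100$. Choose $L'\in\cF_k$ such that the patterns of $o_L$ in $L^{(k-1)}$ and of $o_{L'}$ in $L'^{(k-1)}$ are $1/k$-close. For words of length at most $k/10$:
\begin{itemize}
\item the patterns of $o_L$ in $L^{(\infty)}$ and in $L^{(k-1)}$ have the same labels;
\item the pattern of $\hat o_{L'}$, in any copy of $\Sigma_k$ in any member of our family, has the same labels as that of $o_{L'}$ in $L'^{(k-1)}$, except that the tag $\infty$ is replaced by $k$.
\end{itemize}
The second point holds because labels are local data, and all these data, including the attached bubbles, were lifted by the covering.

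So, given a neighbourhood $O$ of $J(o_L)$, for $k$ large every copy of $\Sigma_k$ contains a point of $J^{-1}(O)$. By Lemma \ref{l.dense} and Proposition \ref{p.lam}(2), $\cL_n$ is minimal.

Finally, $\R^n$ belongs to $\cF$, so it is a dense leaf. For $R\in\N$, consider the points whose closed leafwise $R$-ball lies in the interior of a smoothly embedded $n$-disc of their leaf. By Reeb stability they form a neighbourhood of this dense leaf. Hence the leaves in a residual set are increasing unions of smooth discs, each in the interior of the next. By the disc theorem \cite[Chapter 8]{Hi}, these leaves are diffeomorphic to $\R^n$. This proves Theorem \ref{t.B}.\qed

\section{Appendix}

\subsection{Proof of Corollary \ref{c.examples}}

All the manifolds listed have one end, so it is enough to move any compact set off any other by a diffeomorphism. In $M\times\R$, translations do this.

The Whitehead manifold is an increasing union of solid tori $T_i$, and has a diffeomorphism $\sigma$ with $\sigma(T_i)=T_{i+1}$. Given two compact sets, choose $i$ such that both lie in $T_i$. An isotopy supported near $T_i$ shrinks $T_i$ to a thin neighbourhood of its core circle, and then moves it into an outer collar of $\partial T_i$. This moves the first set off the second.

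The Freedman--Taylor manifold $\mathbf U$ satisfies $\mathbf U\natural\mathbf R\cong\mathbf U$ for every smoothing $\mathbf R$ of $\R^4$, where $\natural$ denotes end sum \cite{FT}. Form the end sum of $\R^4$ with one copy of $\mathbf U$ along each ray $\{(k,0,0)\}\times[0,\infty)$, $k\in\Z$, equivariantly under translation. The result has a proper action of $\Z$, so it satisfies (D). Countable end sums of smoothings of $\R^4$ are homeomorphic to $\R^4$ \cite{Go}. Splitting off one summand, we see that the result has the form $\mathbf U\natural\mathbf R$, so it is diffeomorphic to $\mathbf U$.\qed

\subsection{Proof of Corollary \ref{c.three}}

We show that the universal covering $\widetilde L$ of an open $3$-manifold is planar. Let $K\subseteq\widetilde L$ be a domain. Its fundamental group is finitely generated, so it dies in a larger domain $K'$. Hence $K$ embeds in the universal covering of the double of $K'$, which is a closed orientable $3$-manifold.

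By geometrization \cite{MT}, each prime summand of this double has universal covering $S^3$, $S^2\times\R$ or $\R^3$. The universal covering of the double is a connected sum of such pieces along a tree. Thus $K$ embeds in a finite connected sum of open subsets of $S^3$, hence in $S^3$. As $K$ has boundary, it embeds in $\R^3$. Theorem \ref{t.B} now applies.

For $n\geq4$, let $L$ be $S^2\times S^{n-2}$ minus a point. It is simply connected, so it has no holonomy in any lamination. It contains two spheres meeting transversally in one point, and its end $S^{n-1}\times\R$ contains no such pair. By Proposition \ref{p.obst}(2), $L$ is not a leaf of a minimal lamination.\qed

\subsection{Generic leaves with two ends}\label{ss.two}

Minimal laminations whose generic leaves have two ends were studied by Blanc \cite{Bl03}. We record the criterion which completes Theorem \ref{t.A}.

Let $G$ be a two-ended manifold of dimension $n\geq3$. Let $K$ be a closed collar of a closed connected hypersurface separating the ends. A \emph{chain} is a family $(f_k)_{k\in\Z}$ of diffeomorphisms of $G$ such that the collars $f_k(K)$ are disjoint, locally finite, and ordered from one end to the other. Let $W_k$ be the domain formed by $f_k(K)$, $f_{k+1}(K)$ and the region between them. Its \emph{type} is the class of $(W_k,f_k|_K,f_{k+1}|_K)$ up to diffeomorphism. The chain is \emph{recurrent} if only finitely many types occur, and every finite word of types which occurs does so with bounded gaps.

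\begin{proposition}\label{p.two}
The manifold $G$ is the generic leaf of a minimal lamination, or equivalently of a minimal solenoid, if and only if it has a recurrent chain.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} The sequence of types generates a minimal subshift. Let $X$ be a minimal subset of its product with the dyadic odometer. It has no periodic points and projects onto the subshift. For each $x\in X$ take a domain of type $x_0$, and glue its second collar to the first collar of the domain over the next point of the orbit. This gives a minimal solenoid whose leaves are the concatenations prescribed by the orbits. One of them is $G$.

In $G$, the identification between two occurrences of the same word extends to a diffeomorphism of $G$: beyond corresponding extreme collars $f_k(K)$ and $f_{k'}(K)$, use $f_{k'}f_k^{-1}$. This is the analogue of the Claim in the proof of Theorem \ref{t.A}. Play the same strategy in the Banach--Mazur game on $X$, with longer and longer words in place of balls. Their pull-backs exhaust $G$, so the concatenation prescribed by the outcome is diffeomorphic to $G$. Hence $G$ is the generic leaf.

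\emph{Necessity.} Let $G$ be the generic leaf of a minimal lamination $\cL$, and fix $o\in K$. Consider leafwise smooth embeddings $\Phi:K\times\overline T\to\cL$ with $\Phi(o,t)=t$, where $T$ belongs to a countable basis of relatively compact open subsets of a complete transversal. They form a separable space for the leafwise $C^1$ topology, and nearby ones have ambient isotopic slices. Choose a countable dense family. Call $t\in T$ \emph{good} for $\Phi$ if $\Phi(\cdot,t)$ extends to a diffeomorphism from $G$ onto the leaf of $t$.

By Reeb stability, every point of the transversal whose leaf has no holonomy and is diffeomorphic to $G$ is good for some member of the family. As in Proposition \ref{p.obst}, the sets of good points are analytic. So for some $\Phi$, the good points are residual in a non-empty open set $T'$ with closure in $T$. Choose a leaf $L$ without holonomy which avoids $\partial T'$ and meets $T'$ only in good points. The collars $\Phi(K\times\{t\})$, $t\in T'\cap L$, define a chain in $L\cong G$.

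By minimality, these collars come within bounded distance of every point of $L$. So the domains $W_k$ have bounded diameter. The collars are uniformly separated, and their parametrizations are uniformly bounded in $C^\infty$. By smooth precompactness of pointed leaves and isotopy extension, every sequence of the $W_k$ has a subsequence of constant type. Thus finitely many types occur.

A word of types spans a domain of $L$. Since $L$ avoids $\partial T'$, the nearby slices given by Reeb stability meet $T'$ in corresponding points, and so carry the same word. By minimality, the word or its reversal occurs with bounded gaps. If the reversal never occurs, we are done. Otherwise, apply the same conclusion to a longer word containing both the word and its reversal. Hence the chain is recurrent.
\end{proof}

\end{document}
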